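\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Taxing ``The Joneses'': a sharp threshold for when higher costs help everyone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When people compare themselves with their neighbours, making consumption more costly can raise welfare. This paper finds how strong comparisons must be for everyone to gain. For any smooth preferences, I give a formula for a critical number $\Lambda$. No increase in costs, however large and however targeted, helps everyone unless the largest eigenvalue of the network exceeds $\Lambda$. The number cannot be improved. With power utilities $z^\gamma$ and $x^\beta$ it equals $1-\beta\gamma$. I also identify exactly who gains from a flat tax when sub-utility is non-linear, a case left open by Langtry (2023). Loss aversion either leaves the threshold of his linear model unchanged or drives it to zero.
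\end{abstract}

\newpage
\begin{quote}\footnotesize
\emph{``When a thing is bought not for its use but for its costliness, cheapness is no recommendation.''}
\begin{flushright}Principles of Political Economy, John Stuart Mill, 1848\end{flushright}
\end{quote}

Part of what a family spends on a wedding or a car goes towards matching the family next door. If these things became dearer, each family would pay more per unit but would have less to match. It is not obvious whether they should complain.

\citet{langtry} makes this trade-off precise. In his model each agent has a reference point set by her neighbours in a network. Stronger comparisons raise consumption and lower welfare, and a small flat tax helps an agent exactly when her Bonacich centrality is high enough, even if the revenue is thrown away. The exact condition relies on linear sub-utility. Without linearity he obtains only sufficient conditions, stated in terms of the unknown response of consumption to the tax. He leaves open both the link to centrality and the effect of rerouting a link.

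I first settle these two points. I then ask a broader question. Suppose a government can raise each person's cost separately, by any amount, and wastes all the proceeds. On which networks can it make \emph{everyone} better off?

The main result (Theorem~\ref{thm:main}) gives a formula for a critical number $\Lambda$ that depends on preferences and the range of costs, but not on the network. If the largest eigenvalue of the network is at most $\Lambda$, every such policy fails. Conversely, a policy succeeds on some networks whose largest eigenvalue is arbitrarily close to $\Lambda$. The result needs no functional forms, allows agents to have different preferences, and applies to every equilibrium of every network. Its proof uses only smoothness, that demand slopes down, and that agents dislike higher costs and higher reference points.

In the leading cases the formula is simple. With linear sub-utility, $\Lambda$ is the lowest relative curvature of the gain-loss function over the relevant range, provided this is below one. With power utilities it is $1-\beta\gamma$. In both cases a flat tax on two identical agents approaches the bound, so targeting does not lower it. Mixed populations behave differently: two kinds of agent who each need an eigenvalue above $1/2$ on their own can both be helped at an eigenvalue below $1/2$.

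Next, I give a test that decides the question for a given network. With power utilities it is necessary and sufficient for cost increases of any size. In the linear model I find exactly the preferences for which this remains true. Finally, I show that smoothness cannot be dropped. A loss averse agent may give up on keeping up altogether, and then arbitrarily weak feedback in the network is enough for a higher cost to help everyone.

\subsection*{Related Literature}
The closest paper is \citet{langtry}. The model below is the non-linear version in his Online Appendix, with heterogeneous preferences and costs. My Propositions~\ref{prop:network} and~\ref{prop:flat} extend the welfare results in his Propositions 1--3, and Theorem~\ref{thm:main} moves from small uniform cost changes to arbitrary increases. The idea that taxing positional goods can leave people better off is much older \citep{frank}. Other network models of comparisons include \citet{gg}, \citet{immorlica}, \citet{bg} and \citet{allmis}. They study equilibrium consumption, inequality, loss aversion and social mobility.

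In oligopoly, \citet{seade} and \citet{kimmel} show that cost increases can raise the profits of all firms, under conditions on the curvature of demand. Their firms interact through a single market, whereas my question is which networks permit the effect.

\citet{eg} show that a spectral radius diagnoses whether an outcome is Pareto efficient. The sufficient condition in Proposition~\ref{prop:test}(i) adapts their Perron vector argument. Their planner chooses actions directly, and concave payoffs turn a local test into a global one. Here the planner can only raise costs, agents pay those costs, and the local test is not global in general. My bound is also on the eigenvalue of the underlying network, and not on that of a matrix evaluated at equilibrium. The step that achieves this, through Minkowski's inequality, is in the spirit of the convexity property of the spectral radius in \citet{kingman}.

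The link between equilibrium and centrality is due to \citet{bcz}. Existence, uniqueness and comparative statics with non-linear best replies are studied by \citet{bbd}, \citet{po} and \citet{zz}. Section~\ref{sec:basic} uses standard methods from this literature.

Section~\ref{sec:model} describes the model and Section~\ref{sec:basic} treats network changes and flat taxes. Section~\ref{sec:main} contains the main result, Section~\ref{sec:loss} adds loss aversion, and Section~\ref{sec:conc} concludes. Proofs follow the references.

\section{Model}\label{sec:model}
A network on $n$ agents is a non-negative $n\times n$ matrix $G$ with zero diagonal. Agent $j$ is a \emph{neighbour} of $i$ if $G_{ij}>0$. Write $\lambda_1(M)$ for the spectral radius of a matrix $M$, and $\lambda_1=\lambda_1(G)$. Agents simultaneously choose consumption $x_i\ge0$, and $i$ receives
\begin{equation}\label{eq:u}
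u_i=f_i\Big(m_i(x_i)-\sum_jG_{ij}\,m_j(x_j)\Big)-c_ix_i .
\end{equation}
Call $y_i=m_i(x_i)$ her \emph{status}, $r_i=(Gy)_i$ her \emph{reference point}, and $z_i=y_i-r_i$ her \emph{lead}. Equilibrium means pure Nash equilibrium.\footnote{\citet{langtry} adds a benefit from links. It affects neither consumption nor the welfare effect of a cost change. I measure welfare net of it, as his proofs for a fixed network do.}

Costs lie in an open interval $J\subseteq(0,\infty)$. Each agent's \emph{type} $(f_i,m_i)$ comes from a given non-empty set of types, each of which satisfies the following.
\begin{itemize}
\item The sub-utility $m$ is continuous on $[0,\infty)$, with $m(0)=0$. On $(0,\infty)$ it is $C^2$, with $m'>0\ge m''$.
\item The gain-loss function $f$ is $C^2$, with $f'>0>f''$, either on $\mathbb R$ or on $(0,\infty)$. In the second case $f'(0+)=\infty$, $f(0)=f(0+)$, negative leads yield $-\infty$, and $m$ is unbounded.
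\item For every $c\in J$, \ $\lim_{x\to0}f'(m(x))m'(x)>c>\lim_{x\to\infty}f'(m(x))m'(x)$.
\end{itemize}
Two cases recur. \emph{Linear sub-utility} is $m(x)=x$, and there I write $F=(f')^{-1}$. \emph{Power preferences} are $f(z)=z^\gamma$ and $m(x)=x^\beta$, with $0<\gamma<1$ and $0<\beta\le1$.

\medskip\noindent\textbf{States.} An agent with reference point $r\ge0$ and cost $c$ has a unique best response. Let $y=\phi(r,c)$ be the status she chooses and $V(r,c)$ the utility she obtains. Both functions are $C^1$, and (Lemma~\ref{lem:br})
\begin{equation}\label{eq:signs}
\phi>0,\qquad \phi_c<0,\qquad V_r<0,\qquad V_c<0 .
\end{equation}
At her best response, define
\[
\theta=\frac ry,\qquad A=-\frac{f''(z)}{f'(z)},\qquad \sigma=Az,\qquad \beta=\frac{xm'(x)}{m(x)},\qquad R=-\frac{xm''(x)}{m'(x)} .
\]
So $\theta$ is the share of her status that goes to keeping up, $\sigma$ and $R$ are the relative curvatures of $f$ and $m$, and $\beta$ is the elasticity of $m$. Under power preferences $\beta$ is the exponent of $m$, $\sigma=1-\gamma$ and $R=1-\beta$. A \emph{state} is a type together with a reference point $r>0$ and a cost $c\in J$.

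\begin{defn}[Compensated response]
The compensated response is $\omega=\phi_r-\phi_cV_r/V_c$. The compensated elasticity is $E=\theta\omega$.
\end{defn}

Lower an agent's reference point by one unit, and raise her cost just enough to cancel her gain. Then $\omega$ is the amount by which her status falls. It is the most relief she can pass on without being hurt. By \eqref{eq:signs}, $\omega>\phi_r$. Whenever $z>0$,
\begin{equation}\label{eq:omega}
\omega=\frac{1-\theta+\sigma\beta}{R(1-\theta)+\sigma\beta}.
\end{equation}

\section{Non-linear Comparisons and Welfare}\label{sec:basic}
The eigenvalue condition from the linear model is still enough for a unique equilibrium. There is no need for every row of $G$ to sum to less than one.

\begin{rem}\label{rem:exist}
If $\lambda_1<1$, there is exactly one equilibrium.
\end{rem}

The effect of a change in the network can be read from its impact on reference points at the \emph{old} consumption levels.

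\begin{prop}\label{prop:network}
Let $G$ and $G'$ have spectral radii below one, let $y$ be equilibrium status under $G$, and let $d=(G'-G)y$. If $d\ge0$, then moving to $G'$ weakly raises every agent's consumption and weakly lowers her welfare. Both changes are strict exactly for agents with a walk in $G'$, possibly of length zero, to some $j$ with $d_j>0$. If $d\le0$, the directions are reversed, with $d_j<0$ in place of $d_j>0$.
\end{prop}

Stronger comparisons give $d\ge0$. If one agent rearranges her links in any way at all, $d$ has at most one non-zero entry, so the proposition always applies. In particular, moving weight from one neighbour to another raises consumption exactly when the second has higher status.

Now consider a \emph{flat tax}, which multiplies all costs by the same factor and whose revenue is wasted. Let $D$ be the diagonal matrix of the equilibrium slopes $\phi_r$. For an agent $i$ with a neighbour, let $w_{ij}$ be the weights that sum to one over $j$ and are proportional to
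\[
\frac1{A_j}\sum_{k\ge1}\big[(GD)^k\big]_{ij}.
\]
They measure how much $i$ compares herself with $j$, directly and indirectly.

\begin{prop}\label{prop:flat}
Suppose $\lambda_1<1$. A flat tax hurts any agent without neighbours. For every other agent $i$, the derivative of welfare with respect to the tax has the sign of
\begin{equation}\label{eq:flat}
\theta_i-\beta_i\sum_jw_{ij}\Big(\sigma_j+\frac{R_j}{\beta_j}\Big).
\end{equation}
\end{prop}

An agent gains when enough of her status goes to keeping up, and when the people she watches have little curvature and so cut back sharply. Take linear sub-utility with a common $f$ and $c$. Then $\theta_i=(C^b_i-1)/C^b_i$, where $C^b=(I-G)^{-1}\mathbf 1$ is Bonacich centrality, and the second term of \eqref{eq:flat} is $\sigma(F(c))=F(c)/(-cF'(c))$. This is Langtry's condition. With power preferences the condition again involves a centrality that does not depend on $c$.

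\begin{cor}\label{cor:power}
Suppose $\lambda_1<1$ and all agents share the same power preferences and cost $c$. Let $\nu=\beta(1-\gamma)/(1-\beta\gamma)$. The system
\begin{equation}\label{eq:cent}
C_i=1+\sum_jG_{ij}\,C_i^{1-\nu}C_j^{\nu}\qquad(i=1,\dots,n)
\end{equation}
has a unique positive solution. A flat tax of any size helps $i$ if and only if $C_i>1/(\beta\gamma)$. If $\lambda_1>1-\beta\gamma$, it helps at least one agent.
\end{cor}

At $\beta=1$ we have $\nu=1$, and \eqref{eq:cent} defines Bonacich centrality.

\section{Helping everyone: The Critical Eigenvalue}\label{sec:main}
A \emph{cost increase} replaces the cost vector $c\in J^n$ by $c'\in J^n$, with $c'\ge c$ and $c'\ne c$. It \emph{helps everyone} if there are equilibria at $c$ and at $c'$ such that every agent strictly prefers the second. It \emph{hurts nobody} if the same holds with weak preference.

\begin{defn}[Critical eigenvalue]
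If $E\le1$ at every state, let $\Lambda=\infty$. Otherwise let
\begin{equation}\label{eq:Lambda}
\Lambda=\sup_{q\ge1}\ \inf_{\text{\rm states with }E>0}\ \frac{\theta}{E^{\,q}} .
\end{equation}
\end{defn}

In the second case $\Lambda$ is finite, being at most the value of $\theta$ at any state with $E>1$.

\begin{thm}\label{thm:main}
(i) On any network, a cost increase helps everyone only if $\lambda_1>\Lambda$. If $\Lambda<\infty$, a cost increase hurts nobody only if $\lambda_1\ge\Lambda$.

\noindent(ii) For every $L>\Lambda$ there is a strongly connected network with $\lambda_1<L$, and an assignment of types and costs, for which arbitrarily small cost increases help everyone.
\end{thm}

To see where the formula comes from, picture agents on a directed cycle. A one percent fall in an agent's reference point lets her cut her status by up to $E$ percent without loss. Relief can sustain itself around the cycle if the product of the $E$'s exceeds one. Meanwhile $\lambda_1$ is the geometric mean of the $\theta$'s. Minimising this mean subject to that product gives \eqref{eq:Lambda}, with $q$ as the multiplier. The restriction $q\ge1$ appears because agents may also watch someone outside the cycle. The substance of part (i) is that no other network, and no large intervention, does better.

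\begin{rem}\label{rem:general}
The proof of Theorem~\ref{thm:main} uses only that $\phi$ and $V$ are $C^1$ on $[0,\infty)\times J$ and satisfy \eqref{eq:signs}. So the theorem holds for every game with these properties in which $i$ cares about others through $r_i=(Gy)_i$. This allows convex costs, a separate consumption utility as in \citet{kr}, and strategic substitutes.
\end{rem}

The formula can be solved in the leading cases.

\begin{cor}\label{cor:closed}
(i) With linear sub-utility, let $\underline\sigma$ be the infimum of $\sigma(F(c))$ over all types and all $c\in J$. Then $\Lambda=\underline\sigma$ if $\underline\sigma<1$, and $\Lambda=\infty$ otherwise.

\noindent(ii) With common power preferences, $\Lambda=1-\beta\gamma$.

\noindent(iii) Suppose that $z>0$, $R\ge R_0\ge0$ and $\sigma\beta\ge\eta_0\ge0$ at every state, with $R_0+\eta_0<1$. Then $\Lambda\ge R_0+\eta_0$.

\noindent In (i) and (ii), for each $\alpha\in(\Lambda,1)$ a flat tax helps both agents on the network $G_{12}=G_{21}=\alpha$, for a suitable common type and cost.
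\end{cor}

Take $f(z)=\sqrt z$ and linear sub-utility. If $\lambda_1\le1/2$, no system of wasted personal tax rates helps everyone, however central some agents may be. If $1/2<\lambda_1<1$ and costs are common, even a flat tax helps someone.

One might guess that $\Lambda$ is always the lowest value of $R+\sigma\beta$, which is the threshold for a symmetric pair. This is false. Give agent 1 power preferences with $(\beta,\gamma)=(1,\frac12)$ and agent 2 power preferences with $(\beta,\gamma)=(\frac35,\frac56)$. Both have $R+\sigma\beta=\frac12$. Let $G_{12}=\frac25$ and $G_{21}=\frac35$, and choose costs so that $y_1=y_2=1$. Then $\lambda_1=\sqrt6/5<\frac12$, while \eqref{eq:omega} gives $E_1E_2=\frac{22}{25}\cdot\frac{15}{13}=\frac{66}{65}>1$. By part (i) of the next result, some cost increase helps both.

\medskip\noindent\textbf{A given network.} Theorem~\ref{thm:main} says all that can be ruled out by an upper bound on $\lambda_1$. For a particular network, let $\Omega$ be the diagonal matrix of compensated responses at the initial equilibrium.

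\begin{prop}\label{prop:test}
Consider strongly connected networks with $n\ge2$ and $\lambda_1<1$.

\noindent(i) If $\lambda_1(\Omega G)>1$, then arbitrarily small cost increases help everyone.

\noindent(ii) Suppose agents have power preferences with a common $\gamma$, while $\beta_i$ and $c_i$ may differ. Then some cost increase helps everyone if and only if $\lambda_1(\Omega G)>1$.

\noindent(iii) Suppose sub-utility is linear and $f$ is common. The equivalence in (ii) holds for all these networks and all common initial costs if and only if $\min\{\sigma(F(c)),1\}$ is non-decreasing in $c$ on $J$.
\end{prop}

In part (iii) the test is explicit in Bonacich centrality, since $\omega_i=1+1/(\sigma C_i^b)$. Under the stated condition, a large intervention can succeed only if a small one can. When the condition fails, there is a network that fails the test and on which a discrete flat tax still helps everyone.

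\section{Giving up: Loss Aversion}\label{sec:loss}
Keep sub-utility linear, and let all agents share a loss averse $f$. That is, $f$ is continuous with $f(0)=0$, is $C^2$ away from zero with $f'>0$, has $f''<0$ on gains and $f''>0$ on losses, and may have a kink at zero. Assume $f'(0+)>c>f'(\infty)$ for $c\in J$, and let $F$ invert $f'$ on gains.

\citet{langtry} argues that this change has no effect, because agents always stay above their reference points. That need not be so, since an agent may prefer to consume nothing. What matters is the slope $\ell=\lim_{z\to-\infty}f'(z)$.

\begin{prop}\label{prop:loss}
(i) If $\ell\ge c$ for all $c\in J$, then Theorem~\ref{thm:main} holds with the value of $\Lambda$ in Corollary~\ref{cor:closed}(i).

\noindent(ii) Suppose $\ell<c<c'$, with $c,c'\in J$. For every $\varepsilon>0$ there is a two-agent network with $\lambda_1<\varepsilon$ and common cost $c$, on which raising agent 1's cost to $c'$ helps everyone. The equilibrium is unique before and after. On the same network, a suitable increase in $G_{12}$ instead lowers agent 1's consumption and raises agent 2's welfare.
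\end{prop}

An agent close to giving up loses almost nothing by doing so, while her neighbour gains a discrete amount. A trace of feedback is then enough to compensate her. The power specification of \citet{tk} has $\ell=0$, so it falls under part (ii). In that case the threshold is zero, and stronger comparisons need not hurt everyone.

\section{Conclusion}\label{sec:conc}
Whether a wasted tax can help everyone depends on how much feedback the network creates and on how much relief agents can pass on to one another. Theorem~\ref{thm:main} gives the exact amount of feedback needed, for any smooth preferences. Below that level a tax on status goods cannot help everyone unless some use is made of its revenue.

Two limits should be noted. For general preferences, the networks that approach $\Lambda$ are directed and the costs are personal. So $\Lambda$ is always a valid bound for flat taxes, but I show that it is the best bound for them only in cases (i) and (ii) of Corollary~\ref{cor:closed}. I also treat loss aversion only with linear sub-utility.

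\newpage
\section*{Proofs}
I use the following facts about a non-negative square matrix $M$ \citep[Ch.~8]{hj}.
\begin{itemize}
\item[(P1)] If $v\ge0$, $v\ne0$ and $Mv\ge Lv$, then $\lambda_1(M)\ge L$. If $Mv>Lv$ in every coordinate, then $\lambda_1(M)>L$. If $v$ is strictly positive and $Mv\le Lv$, then $\lambda_1(M)\le L$.
\item[(P2)] $\lambda_1(M)$ is continuous and non-decreasing in the entries of $M$. If $\lambda_1(M)<1$, then $(I-M)^{-1}=\sum_{k\ge0}M^k$.
\item[(P3)] If $M$ is irreducible, it has a strictly positive eigenvector with eigenvalue $\lambda_1(M)$.
\end{itemize}
Primes on $y$, $r$, $c$ and $G$ denote values after a change. Let $K=-m''/(m')^2$, so that $Ky=R/\beta$.

\begin{lem}\label{lem:br}
The best response is unique and interior. The functions $\phi$ and $V$ are $C^1$, with
\[
\phi_r=\frac A{A+K}\in(0,1],\qquad \phi_c=-\frac1{c(A+K)},\qquad V_r=-f'(z),\qquad V_c=-x .
\]
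Equation \eqref{eq:omega} holds when $z>0$.
\end{lem}
\begin{proof}
The marginal benefit $f'(m(x)-r)m'(x)$ is strictly decreasing in $x$. Near the lower end of its domain it exceeds $c$, because it is at least $f'(m(x))m'(x)$, or because $f'(0+)=\infty$. As $x\to\infty$ it has the same limit as when $r=0$. Indeed, if $m$ is unbounded the shift by $r$ does not affect the limit of $f'$, and if $m$ is bounded both limits are zero. So the optimum is the unique solution of $f'(y-r)\,m'(m^{-1}(y))=c$.

Taking logarithms and differentiating gives $-A(dy-dr)-K\,dy=dc/c$. The implicit function and envelope theorems give the four derivatives. The first order condition also gives $cx=f'(z)\beta y$, so $V_r/V_c=c/(\beta y)$. Hence $\omega=(A\beta y+1)/(A\beta y+R)$. Finally, $Ay=\sigma/(1-\theta)$ when $z>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Remark~\ref{rem:exist}}]
Equilibria are the fixed points of the map $T(y)_i=\phi_i((Gy)_i,c_i)$ on $\mathbb R^n_+$. By Lemma~\ref{lem:br}, $|T(y)-T(y')|\le G|y-y'|$ in each coordinate. The vector $C^b=(I-G)^{-1}\mathbf1\ge\mathbf1$ satisfies $GC^b=C^b-\mathbf1$. So $T$ is a contraction in the norm $\max_i|y_i|/C^b_i$, with modulus at most $1-1/\max_iC^b_i$.
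\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:network}}]
By the mean value theorem, $y'-y=\bar D(r'-r)$ for a diagonal matrix $\bar D$ with diagonal entries in $(0,1]$. Also $r'-r=G'(y'-y)+d$. By (P2),
\[
r'-r=\sum_{k\ge0}(G'\bar D)^kd .
\]
The matrix $\sum_k(G'\bar D)^k$ is non-negative, and its $(i,j)$ entry is positive exactly when $G'$ has a walk from $i$ to $j$. The claims follow from $\phi_r>0$ and $V_r<0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:flat}}]
The first claim is $V_c<0$. For the second, let costs be $e^tc_i$, and put
\[
M=\diag(A+K)-\diag(A)\,G=\diag(A+K)(I-DG).
\]
By (P2), $M$ is invertible. So the equilibrium is differentiable in $t$, and by Lemma~\ref{lem:br} the vector $v=-dy/dt$ solves $Mv=\mathbf1$. Direct calculation gives $My=\mu$, where $\mu_j=A_jz_j+K_jy_j=\sigma_j+R_j/\beta_j$.

Now $GM^{-1}=\sum_{k\ge1}(GD)^k\diag(A)^{-1}$, and row $i$ of this matrix sums to $(Gv)_i>0$. So $w_{ij}=(GM^{-1})_{ij}/(Gv)_i$, and $\sum_jw_{ij}\mu_j=r_i/(Gv)_i$. Therefore
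\[
\frac{du_i}{dt}=f_i'(z_i)\big[(Gv)_i-\beta_iy_i\big]
=\frac{f_i'(z_i)(Gv)_i}{\theta_i}\Big[\theta_i-\beta_i\sum_jw_{ij}\mu_j\Big].\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:power}}]
Put $C_i=y_i/z_i$. The first order condition $\beta\gamma z_i^{\gamma-1}y_i^{1-1/\beta}=c$ is equivalent to $y_i=kC_i^\nu$, where $k=(\beta\gamma/c)^{\beta/(1-\beta\gamma)}$. Dividing $y_i=z_i+(Gy)_i$ by $z_i=kC_i^{\nu-1}$ gives \eqref{eq:cent}. The steps reverse, so positive solutions of \eqref{eq:cent} correspond one-to-one with equilibria. Remark~\ref{rem:exist} gives existence and uniqueness.

Welfare is $u_i=z_i^\gamma(1-\beta\gamma C_i)$. As $c$ rises, $z_i$ strictly falls and $C_i$ is constant, so $i$ gains exactly when $C_i>1/(\beta\gamma)$. This is the same as $\theta_i>1-\beta\gamma$. Since $Gy=\diag(\theta)y$, (P1) gives $\max_i\theta_i\ge\lambda_1$.
\end{proof}

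The next two lemmas use only smoothness and \eqref{eq:signs}. The first restricts what a large cost increase can do to an agent it does not hurt.

\begin{lem}\label{lem:path}
Fix a type, costs $c\le c'$ in $J$, and $r,r'>0$ with $V(r',c')\ge V(r,c)$. Put $y=\phi(r,c)$ and $y'=\phi(r',c')$. Let $W(y,r)$ be a $C^1$ function such that $W_y>0$ and $W_r+\omega W_y\le0$ at every state of this type with cost in $[c,c']$. Then $r'\le r$ and $W(y',r')\ge W(y,r)$. Both inequalities are strict if $V(r',c')>V(r,c)$.
\end{lem}
\begin{proof}
For $t\in[c,c']$ we have $V(r',t)\ge V(r',c')\ge V(r,c)\ge V(r,t)$. Hence $r'\le r$, and there is a unique $s(t)\in[r',r]$ with $V(s(t),t)=V(r,c)$. It satisfies $s(c)=r$ and $\dot s=-V_c/V_r<0$. Along this curve status changes at the rate $\phi_r\dot s+\phi_c=\omega\dot s$. So $W$ changes at the rate $(W_r+\omega W_y)\dot s\ge0$.

Now hold the cost at $c'$ and lower the reference point from $s(c')$ to $r'$. The derivative of $W$ with respect to the reference point is $W_r+\phi_rW_y$, which is negative because $\phi_r<\omega$. So $W$ rises on this stretch as well. If $V(r',c')>V(r,c)$, then $r'<s(c')$ and the rise is strict.
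\end{proof}

The second builds small cost increases that help everyone.

\begin{lem}\label{lem:small}
Suppose that at some equilibrium a vector $v$ satisfies
\begin{equation}\label{eq:sandwich}
\phi_{r,i}\,(Gv)_i<v_i<\omega_i\,(Gv)_i\qquad\text{for all }i .
\end{equation}
Then arbitrarily small cost increases help everyone.
\end{lem}
\begin{proof}
Since $\omega_i>\phi_{r,i}$, \eqref{eq:sandwich} forces $(Gv)_i>0$. So every agent has a neighbour and $r_i>0$. As $\phi_c<0$, for small $\varepsilon$ there are costs $c_i(\varepsilon)\in J$, differentiable in $\varepsilon$ and with $c_i(0)=c_i$, such that
\[
\phi_i\big(r_i-\varepsilon(Gv)_i,\ c_i(\varepsilon)\big)=y_i-\varepsilon v_i .
\]
So $y-\varepsilon v$ is an equilibrium at $c(\varepsilon)$. At $\varepsilon=0$, dropping the index $i$ on $\phi$ and $V$,
\[
\frac{dc_i}{d\varepsilon}=\frac{v_i-\phi_r(Gv)_i}{-\phi_c}>0,\qquad
\frac{du_i}{d\varepsilon}=-V_r(Gv)_i+V_c\frac{dc_i}{d\varepsilon}=\frac{V_c}{\phi_c}\big[\omega_i(Gv)_i-v_i\big]>0 .\qedhere
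\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)}]
Suppose a cost increase helps everyone. Then $r_i'<r_i$ for all $i$. So every agent has a neighbour, and $r_i,r_i'>0$. In particular $G$ contains a cycle and $\lambda_1>0$. This settles the case $\Lambda=0$.

\textbf{The case $\Lambda=\infty$.} Take $W=\log y-\log r$. Then $W_r+\omega W_y=(E-1)/r\le0$, so Lemma~\ref{lem:path} gives $r_i'/r_i<y_i'/y_i$ for all $i$. But $r_i'/r_i$ is a weighted average of the ratios $y_j'/y_j$. This is a contradiction for an agent whose ratio is smallest.

\textbf{The case $0<\Lambda<\infty$.} The infimum in \eqref{eq:Lambda} is upper semicontinuous in $q$. It tends to zero as $q\to\infty$, because some state has $E>1$. So the supremum is attained at some $q\ge1$. With $p=1/q$, this says that
\[
\Lambda^p\omega\le\theta^{p-1}
\]
at every state with $\omega>0$, and the inequality is trivial at any other state. Take $W=\Lambda^py^p-r^p$. Then $W_r+\omega W_y=py^{p-1}(\Lambda^p\omega-\theta^{p-1})\le0$. By Lemma~\ref{lem:path},
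\[
r_i^p-(r_i')^p>\Lambda^p\big(y_i^p-(y_i')^p\big).
\]
Define $\xi_i\ge0$ by $\xi_i^p=\max\{y_i^p-(y_i')^p,0\}$. Since also $r_i>r_i'$,
\begin{equation}\label{eq:one}
r_i^p-(r_i')^p>\Lambda^p\xi_i^p .
\end{equation}
For each $i$ consider the seminorm $\|a\|_i=(\sum_jG_{ij}|a_j|^q)^{1/q}$. Taking powers coordinatewise, $y^p\le(y')^p+\xi^p$. Minkowski's inequality gives
\begin{equation}\label{eq:two}
r_i^p=\|y^p\|_i\le\|(y')^p\|_i+\|\xi^p\|_i=(r_i')^p+(G\xi)_i^p .
\end{equation}
Together, \eqref{eq:one} and \eqref{eq:two} give $(G\xi)_i>\Lambda\xi_i$ for all $i$. So $\xi\ne0$, and $\lambda_1>\Lambda$ by (P1).

\textbf{Hurting nobody.} We may assume $0<\Lambda<\infty$. An agent without neighbours must have $c_i'=c_i$, and hence $\xi_i=0$. For the others, the argument above holds with weak inequalities. So $G\xi\ge\Lambda\xi$. An agent whose cost rises must have $r_i'<r_i$, so $\xi\neq0$ by \eqref{eq:two}. Now (P1) gives $\lambda_1\ge\Lambda$.
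\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
Let $L>\Lambda$. Then $\Lambda$ is finite, so some state has $E>1$.

\textbf{Choosing the states.} Consider two subsets of the plane:
\[
Z=\{(\log\theta-t,\ \log E-t):\text{states with }E>0,\ t>0\},\qquad Q=\{(a,b):a<\log L,\ b>0\}.
\]
I claim that the convex hull of $Z$ meets $Q$. If not, there is $(k_1,k_2)\ne0$ such that $k_1a-k_2b$ is at least as large at every point of $Z$ as at every point of $Q$. The shape of $Q$ forces $k_1,k_2\ge0$, and then $k_1a-k_2b\ge k_1\log L$ on $Z$. Letting $t\to\infty$ gives $k_2\ge k_1$. If $k_1=0$, then $b\le0$ on $Z$, which contradicts the existence of a state with $E>1$. So $q=k_2/k_1\ge1$ is well defined. Letting $t\to0$ gives $\theta/E^q\ge L$ at every state with $E>0$. Hence $\Lambda\ge L$, a contradiction.

So a finite convex combination of points of $Z$ lies in $Q$. As $Q$ is open, we may take its weights to be rational. Repeating points, we obtain $N\ge2$ states with $\omega_i>0$, and numbers $h_i=\theta_ie^{-t_i}\in(0,\theta_i)$, such that
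\[
\prod_{i=1}^Nh_i<L^N,\qquad\prod_{i=1}^Nh_i\omega_i>1 .
\]
Shrink the $h_i$ by a common factor so that $\prod_ih_i\omega_i=\rho^N$, where $\rho>1$ is close enough to one that $\rho\,\phi_{r,i}<\omega_i$ for all $i$.

\textbf{Building the network.} Give agents $1,\dots,N$ the types and costs of these states, and let $y_i$ be the status in state $i$. Add an agent $0$ with any type and cost. For $\delta>0$ put $y_0=\phi_0(\delta y_1,c_0)$. Reading $N+1$ as $1$, let the non-zero links be
\[
G_{01}=\delta,\qquad G_{i,i+1}=\frac{h_iy_i}{y_{i+1}},\qquad G_{i0}=\frac{(\theta_i-h_i)y_i}{y_0}\qquad(1\le i\le N).
\]
This network is strongly connected. We have $(Gy)_i=\theta_iy_i$ for $i\ge1$, so $y$ is an equilibrium in which these agents are in the chosen states. As $\delta\to0$, $G$ converges to a block triangular matrix with spectral radius $(\prod_ih_i)^{1/N}<L$. So $\lambda_1<L$ for small $\delta$.

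\textbf{Finding the cost increase.} Since $\prod_i\omega_iG_{i,i+1}=\rho^N$, there are $v_1,\dots,v_N>0$, independent of $\delta$, with $\omega_iG_{i,i+1}v_{i+1}=\rho v_i$. By the choice of $\rho$,
\[
\phi_{r,i}\,G_{i,i+1}v_{i+1}<v_i<\omega_i\,G_{i,i+1}v_{i+1}.
\]
Put $v_0=\frac12(\phi_{r,0}+\omega_0)\,\delta v_1$. Then \eqref{eq:sandwich} holds for agent $0$. As $\delta\to0$, $v_0\to0$ and each $G_{i0}$ stays bounded. So \eqref{eq:sandwich} holds for all the other agents when $\delta$ is small. Lemma~\ref{lem:small} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:closed}}]
\textbf{(iii)} Put $L=R_0+\eta_0$. We may assume $L>0$. Let $p=1-\eta_0/(1-R_0)\in(0,1]$. As $z>0$, we have $0<\theta<1$. By \eqref{eq:omega},
\[
\frac1\omega=1-\frac{(1-R)(1-\theta)}{1-\theta+\sigma\beta}\ \ge\ 1-\frac{(1-R_0)(1-\theta)}{1-\theta+\eta_0}=L+\frac{\eta_0(\theta-L)}{1-\theta+\eta_0}.
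\]
Substitute $\eta_0=(1-p)\big[(1-\theta+\eta_0)+(\theta-L)\big]$ in the last numerator. The weighted arithmetic-geometric mean inequality then gives
\[
\frac1\omega\ \ge\ pL+(1-p)\theta+\frac{(1-p)(\theta-L)^2}{1-\theta+\eta_0}\ \ge\ L^p\theta^{1-p}.
\]
So $\theta/E^{1/p}\ge L$ at every state, and $\Lambda\ge L$.

\textbf{(i) and (ii)} With linear sub-utility, $z=F(c)>0$, $R=0$ and $\beta=1$. If $\underline\sigma\ge1$, then $E=\theta+\theta(1-\theta)/\sigma<1$ at every state, so $\Lambda=\infty$. Otherwise part (iii) gives $\Lambda\ge\underline\sigma$. With power preferences, part (iii) gives $\Lambda\ge(1-\beta)+\beta(1-\gamma)=1-\beta\gamma$.

For the reverse inequalities, let $\alpha<1$ exceed the lower bound just found. Take two identical agents with $G_{12}=G_{21}=\alpha$. In case (i), choose their type and cost so that $\sigma(F(c))<\alpha$. The equilibrium is unique and hence symmetric, so $\theta_i=\alpha=\lambda_1$. Expression \eqref{eq:flat} equals $\alpha-(\sigma\beta+R)>0$, so a small flat tax helps both. By Theorem~\ref{thm:main}(i), $\Lambda<\alpha$.
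\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:test}}]
\textbf{(i)} We have $\lambda_1(DG)\le\lambda_1<1<\lambda_1(\Omega G)$. By (P2), the matrix $((1-t)D+t\Omega)G$ has spectral radius one for some $t\in(0,1)$. It is irreducible, and its positive eigenvector from (P3) satisfies \eqref{eq:sandwich}. Apply Lemma~\ref{lem:small}.

\textbf{A criterion for necessity.} Suppose there is $p\in(0,1)$, common to all agents, and for each agent a number $R_0\in[0,1)$ with the following property. With $\eta_0=(1-p)(1-R_0)$,
\begin{equation}\label{eq:dom}
z>0\quad\text{and}\quad\omega\le\omega^0(\theta):=\frac{1-\theta+\eta_0}{R_0(1-\theta)+\eta_0}
\end{equation}
at each state of her type with cost at least her initial cost, and $\omega=\omega^0(\theta)$ at her initial state. I show that if a cost increase helps everyone, then $\lambda_1(\Omega G)>1$.

For a given agent, take $W=z^p-(1-R_0)p\,z^{p-1}y$, where $z=y-r$ and $0<r<y$. Then
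\[
W_y=pz^{p-2}(R_0z+\eta_0y)>0,\qquad W_r=-pz^{p-2}(z+\eta_0y)=-\omega^0W_y .
\]
So Lemma~\ref{lem:path} gives $W(y',r')>W(y,r)$. We can write $W=y^p\psi(r^p/y^p)$, where
\begin{align*}
\psi(\theta^p)&=(1-\theta)^p-(1-R_0)p(1-\theta)^{p-1},\\
\psi'(\theta^p)&=-\theta^{1-p}\big[(1-\theta)^{p-1}+\eta_0(1-\theta)^{p-2}\big].
\end{align*}
The derivative is decreasing in $\theta$, so $\psi$ is concave. Hence $W$, the perspective of $\psi$, is concave as a function of $(y^p,r^p)$. It lies below its tangent plane at the initial state, so
\[
0<y_i^{1-p}\big((y_i')^p-y_i^p\big)+\omega_i\,r_i^{1-p}\big(r_i^p-(r_i')^p\big).
\]
Put $v_i=y_i-y_i^{1-p}(y_i')^p$. This is non-negative, because $r_i'<r_i$, $c_i'\ge c_i$ and $\phi_r>0>\phi_c$. H\"older's inequality gives $\sum_jG_{ij}y_j^{1-p}(y_j')^p\le r_i^{1-p}(r_i')^p$. Therefore
\[
v_i<\omega_i\big(r_i-r_i^{1-p}(r_i')^p\big)\le\omega_i(Gv)_i\qquad\text{for all }i .
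\]
So $v\ne0$, and $\lambda_1(\Omega G)>1$ by (P1).

\textbf{(ii)} By \eqref{eq:omega}, the criterion applies with $p=\gamma$ and $R_0=1-\beta_i$.

\textbf{(iii)} Write $\sigma_t=\sigma(F(t))>0$, which is continuous in $t$. Suppose $\min\{\sigma_t,1\}$ is non-decreasing, and let $c$ be the common initial cost. If $\sigma_c<1$, then $\sigma_t\ge\sigma_c$ for $t\ge c$. So \eqref{eq:dom} holds with $R_0=0$ and $p=1-\sigma_c$. If $\sigma_c\ge1$, then $E<1$ at all states with cost at least $c$. The argument for $\Lambda=\infty$ in Theorem~\ref{thm:main}(i) uses only these states, so no cost increase helps everyone. In both cases the equivalence follows, using part (i).

Conversely, suppose $\min\{\sigma_t,1\}$ is not non-decreasing. Then there are $t_1<t_2$ in $J$ and $\alpha\in(0,1)$ with $\sigma_{t_2}<\alpha<\sigma_{t_1}$. Let $c$ be the largest point of $[t_1,t_2]$ with $\sigma_c=\alpha$. Take two agents with cost $c$ and $G_{12}=G_{21}=\alpha$. Then $\theta_i=\alpha$ and $\omega_i=1/\alpha$, so $\lambda_1(\Omega G)=1$. But $\sigma_t<\alpha$ on $(c,t_2]$. By Proposition~\ref{prop:flat}, raising both costs to $t_2$ helps both agents.
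\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:loss}}]
Let $H_c(z)=f(z)-cz$. An agent with reference point $r$ maximises $H_c(z)-cr$ over $z\ge-r$. On $[0,\infty)$, $H_c$ is uniquely maximised at $F(c)$, where it is positive. On $(-\infty,0]$ it is strictly convex, and $H_c(0)=0$. So any best response is either $x=r+F(c)$ or $x=0$.

\textbf{(i)} If $\ell\ge c$, then $H_c$ is increasing on losses, so the agent always chooses $r+F(c)$. Thus $\phi$ and $V$ are given by the same formulas as with a concave $f$. The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:closed}(i) apply unchanged.

\textbf{(ii)} If $\ell<c$, then $r\mapsto H_c(-r)$ is convex, starts at zero and tends to infinity. So there is a unique $\bar r>0$ with $H_c(-\bar r)=H_c(a)$, where $a=F(c)$. The agent chooses $r+a$ when $r<\bar r$, and $0$ when $r>\bar r$. Let $\bar r'$ be the corresponding cut-off at $c'$. Since
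\[
H_{c'}(-\bar r)>H_c(-\bar r)=H_c(a)>H_{c'}(F(c')),
\]
we have $\bar r'<\bar r$.

Put $g_\delta=\bar r/(a+\delta(a+\bar r))$. Fix $\delta>0$ so small that
\[
g_\delta a>\bar r',\qquad\delta(a+\bar r)<\bar r,\qquad\delta\bar r/a<\min\{\varepsilon^2,1\}.
\]
Let $G_{21}=\delta$ and $G_{12}=g\le g_\delta$, so that $\lambda_1=\sqrt{g\delta}<\min\{\varepsilon,1\}$. Let $x^*=a(I-G)^{-1}\mathbf1$. At $g=g_\delta$, this profile has $r_1=\bar r$ and $r_2=\delta(a+\bar r)<\bar r$. Agent 1's payoff there is $H_c(a)-c\bar r=f(-\bar r)$, which is less than $f(-g_\delta a)$. Now fix $g$ slightly below $g_\delta$. Then both reference points at $x^*$ are below $\bar r$, we still have $ga>\bar r'$, and agent 1's payoff is still less than $f(-ga)$.

So $x^*$ is an equilibrium. Any equilibrium satisfies $x\le a\mathbf1+Gx$, and hence $x\le x^*$. Its reference points are then below $\bar r$, which forces $x=x^*$.

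Raise agent 1's cost to $c'$. Her best response never exceeds $F(c')+\bar r'<a+\bar r$. So in any equilibrium $r_2<\bar r$, and hence $x_2\ge a$ and $r_1\ge ga>\bar r'$. The unique equilibrium is therefore $(x_1,x_2)=(0,a)$. Agent 1 now receives $f(-ga)$, which is more than before. Agent 2 has the same cost and a lower reference point, so she gains too.

Finally, leave both costs at $c$ and raise $G_{12}$ to just above $\bar r/a$, which keeps $\lambda_1<1$. Agent 1's best response never exceeds $a+\bar r$, so the same argument gives the unique equilibrium $(0,a)$. Agent 1 consumes less and agent 2 is better off.
\end{proof}

\end{document}
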